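\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\D}{\bm{D}}
\newcommand{\x}{\bm{x}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\normf}[1]{\lVert#1\rVert_{\mathrm{F}}}
\newcommand{\iprod}[1]{\langle#1\rangle}
\allowdisplaybreaks

\title{Minimum Bisection, Modularity and Their Metric Relaxations\\ Miss the Kesten--Stigum Threshold}
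\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether cut optimization finds the communities of the sparse two-community stochastic block model whenever they can be found, that is, everywhere above the Kesten--Stigum threshold. We prove that it does not, at any average degree $d>1$. On an explicit interval above the threshold, the minimum bisection width cannot reliably distinguish the model from an Erd\H{o}s--R\'enyi graph, and some minimum bisection is uncorrelated with the communities. On the same interval we obtain corresponding statements for modularity maximization and for the standard relaxations that obey the triangle inequality, with balance imposed by a quadratic penalty. These include sum-of-squares at every degree from four upward. Our recovery bound for regularized programs uses the stability of strongly convex clustering programs, which He, Fichtenberger and Peng [ICLR'24] used to obtain differential privacy. We show that such programs are stable under a rewiring of linearly many edges, and that this rewiring erases information needed to reach the threshold.
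\end{abstract}

\section{Introduction}

The most familiar way to cluster a graph is to look for large vertex sets with few edges between them. Minimum bisection, modularity maximization and their convex relaxations all follow this recipe. A basic test of the recipe is whether it finds a planted partition whenever any method can.

The standard setting for this test is the sparse \emph{stochastic block model (SBM)}. Fix $d>1$ and $\theta\in(-1,1)$. The vertices in $V=[n]$ receive independent uniform labels $\sigma_u\in\{\pm1\}$. Given the labels, each pair $uv$ is independently an edge with probability $\frac dn(1+\theta\sigma_u\sigma_v)$. We write $\PP$ for the law of $(G,\bsig)$ and $\QQ$ for the Erd\H{o}s--R\'enyi law $G(n,d/n)$. \emph{Detection} asks to tell the two graph laws apart with vanishing error. \emph{Weak recovery} asks for a labeling $\x$ with $|\iprod{\x,\bsig}|=\Omega(n)$. Both tasks are impossible if $d\theta^2<1$ and solvable in polynomial time if $d\theta^2>1$ \citep{MNS15,MNS18,Mas14}. The point $d\theta^2=1$ is the \emph{Kesten--Stigum (KS) threshold}.

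The algorithms that reach the threshold count long paths or cycles. It is natural to ask whether cut optimization reaches it too, at least when running time is ignored. Indeed, for $\theta>0$ a minimum bisection is a maximum likelihood estimate among balanced labelings. In this paper we answer the question in the negative, for the integer programs and for a large class of relaxations at once.

\begin{definition}[Metric relaxation]\label{def:metric}
A \emph{metric relaxation} is a nonempty compact convex set $\cK$ of symmetric matrices $\X\in[-1,1]^{n\times n}$ with unit diagonal such that, for every $\X\in\cK$:
\begin{enumerate}
\item $1-X_{uz}\le(1-X_{uv})+(1-X_{vz})$ for all $u,v,z\in V$;
\item for every map $\pi:V\to V$, the matrix $\X^\pi:=(X_{\pi(u)\pi(v)})_{u,v}$ lies in $\cK$.
\end{enumerate}
\end{definition}

Two examples describe integer programs exactly. One is the cut polytope $\mathrm{conv}\{\x\x^\top:\x\in\{\pm1\}^n\}$. The other is the partition polytope, the convex hull of the $0/1$ matrices of equivalence relations on $V$. Further examples are the metric linear program, the semidefinite program (SDP) with triangle inequalities, and the sum-of-squares relaxation of any degree at least four. The degree may grow with $n$.

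Let the vertex weights be either $w_u=1$ for all $u$ or $w_u=\deg_G(u)$ for all $u$. Put $w(V)=\sum_uw_u$, $\D=\mathrm{Diag}(w_1,\dots,w_n)$ and $V_+=\{u:w_u>0\}$. For $\beta,\gamma\ge0$ we consider the program
\begin{equation}\label{eq:program}
\boxed{\;
\begin{aligned}
\val(G)&:=\min_{\X\in\cK}f_G(\X),\\
f_G(\X)&:=\sum_{uv\in E}(1-X_{uv})+\frac{\beta}{w(V)}\sum_{u,v\in V}w_uw_vX_{uv}
+\frac{\gamma}{w(V)}\normf{\D^{1/2}\X\D^{1/2}}^2 .
\end{aligned}\;}
\end{equation}
The three terms are the cut, a penalty for imbalance, and a regularizer. With unit weights, $\beta=d/2$ and $\gamma=0$, the program maximizes $\iprod{\bm A_G-\frac dn\one\one^\top,\X}$, the usual objective for the SBM. With degree weights, $\beta=1/2$, $\gamma=0$ and the partition polytope, $1-\val(G)/|E|$ is the maximum modularity of $G$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d>1$ there is $\kappa(d)>0$ such that the following holds for every fixed $\theta\in[0,1)$ with $d\theta^2\le1+\kappa(d)$. Take any sequence of metric relaxations, either choice of weights, and any $\beta,\gamma\ge0$, possibly depending on $n$.
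\begin{enumerate}
\item \emph{(Detection.)} If $I_n\subseteq\R$ and $\QQ(\val(G)\in I_n)\to1$, then
\[\PP\big(\dist(\val(G),I_n)\le4\beta+2\gamma\big)\to1 .\]
\item \emph{(Recovery.)} Let $\gamma>0$ and $\Delta\ge0$ satisfy $\beta+\Delta=o(\gamma n)$. Let $\X=\X(G)\in\cK$ satisfy $f_G(\X)\le\val(G)+\Delta$. Then for every continuous $\varphi:[-1,1]\to\R$,
\[\frac1{n^2}\sum_{u,v\in V_+}\sigma_u\sigma_v\,\varphi(X_{uv})\to0\quad\text{in probability under }\PP .\]
\end{enumerate}
\end{theorem}

The interval does not depend on the relaxation, so moving up the sum-of-squares hierarchy does not shrink it. Part 1 allows $\gamma=0$. For constant $\beta$ it rules out every test based on the optimal value that tolerates an additive error of $4\beta$, although the value itself is of order $n$.

In part 2 the regularizer can be very weak. For constant $\beta$ one may take $\gamma=(\log n)/n$, and then it only selects among solutions within $O(\log n)$ of the unregularized optimum. The conclusion covers the usual rounding methods. Taking $\varphi(t)=t$ covers sampling a cut or a partition from a distribution with mean $\X$. For $\X\succeq0$ it also covers eigenvectors of eigenvalue $\Omega(n)$, and taking $\varphi=\arcsin$ covers hyperplane rounding.

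Our proof of part 2 uses an idea of \citet{HFP24}, who built on \citet{CCD23}. They add a degree-weighted Frobenius regularizer, as in \eqref{eq:program}, to a clustering SDP. Strong convexity then turns a small change of the objective into a small change of the solution. They apply this to one edge, which lets them hide that edge and obtain differential privacy. We use the same principle to prove a lower bound. A sparse random graph contains linearly many small pieces, which we call links, that join two vertices by a path of length either two or three. We show that rewiring \emph{all} links together moves the solution of \eqref{eq:program} by $O(\sqrt n)$ in Frobenius norm when $\beta,\gamma$ are positive constants. This is the order of the usual sensitivity bound for a single edge. Hence the solution is nearly a function of a censored graph in which the lengths of the links are hidden. But paths of different lengths carry different amounts of evidence about the labels. A second moment calculation shows that the censored graph remains uninformative beyond the KS threshold.

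The same censoring handles the exact balance constraint and the case $\theta<0$ (see Section~\ref{sec:exact}).

\begin{theorem}[informal]\label{thm:informal}
For every $d>1$ there is an interval above the KS threshold on which the following holds. If $\theta>0$, no test based on the exact minimum bisection width achieves detection, and with high probability some minimum bisection has overlap $o(n)$ with $\bsig$. If $\theta<0$, the same is true of maximum cut.
\end{theorem}

We note the limits of these results. The interval is narrow: our $\kappa(d)$ is of order $(1-d^{-1/2})^2e^{-2d}/d$, and we do not locate the true thresholds. The recovery statements concern specified ways of choosing among optimal or near-optimal solutions, and we make no claim about a uniformly random minimum bisection. Finally, the degree-two SDP does not impose triangle inequalities and is outside the scope of our theorems.

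\subsection{Related work}

The KS threshold for the SBM was predicted by \citet{DKMZ11} and established by \citet{MNS15,MNS18} and \citet{Mas14}. Convex programs that use long walks or local statistics, in place of a cut objective, do reach it \citep{BMR21,DDNS21}.

Rigorous work on \emph{cut objectives} in the SBM has mostly given sufficient conditions for success. \citet{DMS17} showed that at large degree the bisection width achieves detection once $d\theta^2$ exceeds a constant larger than one. \citet{CCKS17} computed the width when the signal is strong. Modularity was introduced by \citet{NG04}, and its consistency for growing degrees was studied by \citet{BC09}. In the other direction, for $d<2\ln2$ the giant component has fewer than $n/2$ vertices, so minimum bisection fails for a simple reason (see the discussion of such examples in \citealp{Abb18}). Non-rigorous analyses of sparse graphs have pointed to the weakness of ground states as estimators \citep{RL08,ZM14}. On the other hand, in the Gaussian model that describes the large-degree limit, maximum likelihood is predicted to reach the threshold \citep{JMR16}. We know of no earlier proof of a gap above the KS threshold for minimum bisection with $d>2\ln 2$, nor of one valid at all degrees for modularity or for the higher levels of sum-of-squares.

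The \emph{degree-two SDP} was analyzed by \citet{GV16}, \citet{MS16} and \citet{FM17}. Its detection threshold tends to the KS threshold as $d\to\infty$, and \citet{JMR16} predicted a gap at finite $d$. The work closest to ours is that of \citet{MPW16}. They showed that a monotone adversary, acting on vertices of degree two, strictly raises the recovery threshold. The idea that a local modification at low-degree vertices can move the threshold is theirs. As they point out, their result limits a certain type of analysis and does not show that a program fails on the unmodified SBM. Our modification leaves the program almost unchanged, which is why our conclusions hold for the SBM itself. Our second moment argument follows the method of \citet{MNS15}, and the step from second moments to non-recovery follows \citet{BMNN16}.

\section{Preliminaries}\label{sec:prelim}

Vectors and matrices are written in bold. We write $\iprod{\cdot,\cdot}$ for the entrywise inner product of vectors, matrices or tensors, and $\normf{\cdot}$ for the associated norm. For a graph $G=(V,E)$, $\bm A_G$ is the adjacency matrix and $G[S]$ is the subgraph induced on $S$. If $w(V)=0$, the last two terms of $f_G$ are taken to be zero. The parameters $d,\theta$ are fixed as $n\to\infty$, and we set
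\[\lambda^2=d\theta^2,\qquad p=\frac dn,\qquad p'=\frac p{1-p},\qquad q=\frac1{2d}.\]

\subsection{Contiguity and likelihood ratios}

\begin{definition}[Contiguity]
A statistic $T(G)$ is \emph{contiguous} if $\QQ(T\in A_n)\to0$ implies $\PP(T\in A_n)\to0$, for every sequence of sets $A_n$.
\end{definition}

No test based on a contiguous statistic achieves detection.

Let $\chi_{uv}=1$ if $uv\in E$ and $\chi_{uv}=-p'$ otherwise. Then
\begin{equation}\label{eq:LR}
\frac{\PP(G\mid\bsig)}{\QQ(G)}=\prod_{u<v}(1+\theta\sigma_u\sigma_v\chi_{uv}).
\end{equation}
Under $\QQ$ the $\chi_{uv}$ are independent, with mean $0$ and variance $p'$. So for two labelings $\bsig,\btau$, with $\eta_u:=\sigma_u\tau_u$,
\begin{equation}\label{eq:pair}
\E_\QQ\big[(1+\theta\sigma_u\sigma_v\chi_{uv})(1+\theta\tau_u\tau_v\chi_{uv})\big]=1+\theta^2p'\eta_u\eta_v\le e^{\theta^2p'\eta_u\eta_v}.
\end{equation}

\subsection{Useful tools}

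The \emph{broadcast measure} with parameter $\rho\in(-1,1)$ on a forest with $m$ vertices gives the labeling $\bsig$ probability $2^{-m}\prod_{xy}(1+\rho\sigma_x\sigma_y)$, where the product is over edges. Under this measure the components are independent, odd moments vanish, and $\E\sigma_x\sigma_y=\rho^{\dist(x,y)}$ within a component. The coordinatewise product of two independent samples has the broadcast measure with parameter $\rho^2$. For $\rho\ge0$ the measure is a ferromagnetic Ising model with no external field, so the following inequality applies.

\begin{lemma}[\citealp{New75}]\label{lem:newman}
Let $M$ be the sum of the spins of a finite ferromagnetic Ising model with pair interactions and no external field. Then $\E e^{tM}\le\exp(t^2\,\E[M^2]/2)$ for all $t\in\R$.
\end{lemma}

\begin{lemma}\label{lem:chi}
Let $R$ be a sum of $m$ independent uniform signs and let $\alpha\in[0,1)$. Then $\E\exp(\alpha R^2/2m)\le(1-\alpha)^{-1/2}$.
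\end{lemma}
\begin{proof}
For an independent standard Gaussian $g$, the left side equals $\E\exp(gR\sqrt{\alpha/m})$, which is at most $\E\exp(\alpha g^2/2)=(1-\alpha)^{-1/2}$.
\end{proof}

\subsection{Links and the censored graph}

Let $W$ consist of the last $\lfloor qn\rfloor$ vertices of $[n]$, and let $U=V\setminus W$. This split is used only in the analysis. Fix $j\in\{2,3\}$. We use $j=3$ only for maximum cut.

\begin{definition}[Link]
A \emph{link} of $G$ is a connected component $C$ of $G[W]$ such that $C$ is a path on $j$ vertices and exactly two edges join $C$ to $U$. We require these edges to be $ua$ and $vb$, where $u<v$ are vertices of $U$ and each of $a,b$ is an end of the path. We call $u,v$ the \emph{terminals} of $C$ and $(a,b)$ its \emph{state}.
\end{definition}

A link has four possible states. It joins its terminals by a path of length $2$ in the two states with $a=b$, and by a path of length $j+1$ in the other two. Changing states does not affect $G[U]$, $G[W]$, the set of links, or their terminals.

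\begin{definition}[Censored graph]
The \emph{censored graph} $\Psi(G)$ is the class of all graphs obtained from $G$ by changing the states of any number of links.
\end{definition}

These classes partition the graphs on $V$. All graphs in a class have the same number of edges. Hence under $\QQ$, given $\Psi(G)$, the states are independent and uniform.

\section{Stability of regularized cut objectives}\label{sec:stability}

In this section $j=2$ and the graph is arbitrary. We show that $\Psi(G)$ nearly determines both the value and the solution of \eqref{eq:program}. The first lemma is the form of the stability principle of \citet{CCD23} and \citet{HFP24} that we need.

\begin{lemma}[Near-minimizers are close]\label{lem:sc}
Let $\cK$ be convex and let $f(\X)$ be an affine function plus $\rho\normf{\D^{1/2}\X\D^{1/2}}^2$, where $\rho>0$. If $\X,\X'\in\cK$ have values within $\Delta$ and $\Delta'$ of $\inf_\cK f$, then
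\[\normf{\D^{1/2}(\X-\X')\D^{1/2}}^2\le\frac{2(\Delta+\Delta')}{\rho}.\]
\end{lemma}
\begin{proof}
By the parallelogram law,
\[\frac\rho2\normf{\D^{1/2}(\X-\X')\D^{1/2}}^2=f(\X)+f(\X')-2f\Big(\frac{\X+\X'}2\Big)\le\Delta+\Delta'.\qedhere\]
\end{proof}

Two graphs in one class can differ in linearly many edges, so their objectives need not be uniformly close. Nevertheless they have a near-minimizer in common.

\begin{lemma}[A common near-minimizer]\label{lem:common}
For every class $\Psi$ there is $\X^\Psi\in\cK$ such that $f_G(\X^\Psi)$ is the same for all $G\in\Psi$, and
\[f_G(\X^\Psi)\le\val(G)+4\beta+2\gamma\qquad\text{for all }G\in\Psi .\]
\end{lemma}
\begin{proof}
Let $\cK^\circ$ be the compact set of those $\X\in\cK$ whose rows $x$ and $y$ are equal for every link $\{x,y\}$. For $\X\in\cK^\circ$, the edge $xy$ costs zero, and the cost of the edges $ua$ and $vb$ does not depend on the state. The other two terms of $f_G(\X)$ depend on $w_x,w_y$ only through their sum. This sum is $2$ for unit weights and $4$ for degree weights, in every state. The weights outside links are also constant on $\Psi$. Thus all the functions $f_G$ with $G\in\Psi$ agree on $\cK^\circ$.

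We will show that for every $G\in\Psi$ and $\X\in\cK$, some point of $\cK^\circ$ has value at most $f_G(\X)+4\beta+2\gamma$. The lemma follows by letting $\X^\Psi$ minimize the common objective over $\cK^\circ$.

Define a random map $\pi$ that fixes all vertices outside links. Independently for each link $\{x,y\}$, choose $z\in\{x,y\}$ with probability $w_z/(w_x+w_y)$ and set $\pi(x)=\pi(y)=z$. Then $\X^\pi\in\cK^\circ$ by Definition~\ref{def:metric}.

Consider the cut term, and write $\delta_{uv}=1-X_{uv}$. Only the three edges at each link change their cost. Together they cost $\delta_{ua}+\delta_{vb}+\delta_{xy}$ under $\X$. Under $\X^\pi$, by the triangle inequality, they cost
\[\delta_{uz}+\delta_{vz}\le\delta_{ua}+\delta_{vb}+\big(\one[z\ne a]+\one[z\ne b]\big)\delta_{xy}.\]
If $a\ne b$, the coefficient of $\delta_{xy}$ equals $1$. If $a=b$, then $a$ has degree three and the other vertex of the link has degree one. So $z\ne a$ with probability at most $1/2$ for both choices of weights, and the coefficient has mean at most $1$. Hence the cut term does not increase in expectation.

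For the other two terms let $h(t)=\beta t+\gamma t^2$ and $w'_z=\sum_{u:\pi(u)=z}w_u$. Then
\[\sum_{u,v}w_uw_v\,h(X^\pi_{uv})=\sum_{u,v}w'_uw'_v\,h(X_{uv}).\]
We have $\E w'_u=w_u$. By independence, $\E w'_uw'_v=w_uw_v$ unless $u$ and $v$ lie in the same link. The pairs inside a link $\{x,y\}$ contribute $(w_x+w_y)^2h(1)$ in place of $(w_x^2+w_y^2)h(1)+2w_xw_yh(X_{xy})$. Since $w_x+w_y\le4$, the increase is
\[2w_xw_y\big(h(1)-h(X_{xy})\big)\le\frac{(w_x+w_y)^2}2(2\beta+\gamma)\le(w_x+w_y)(4\beta+2\gamma).\]
The links are disjoint. Summing over them and dividing by $w(V)$ gives $\E f_G(\X^\pi)\le f_G(\X)+4\beta+2\gamma$. Some outcome of $\pi$ gives the required point.
\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
If $\Psi(G)=\Psi(G')$, then $|\val(G)-\val(G')|\le4\beta+2\gamma$. If $\gamma>0$ and $\X\in\cK$ satisfies $f_G(\X)\le\val(G)+\Delta$, then
\[\sum_{u,v\in V_+}\big(X_{uv}-X^{\Psi(G)}_{uv}\big)^2\le\frac{2w(V)\,(\Delta+4\beta+2\gamma)}{\gamma}.\]
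\end{lemma}
\begin{proof}
By Lemma~\ref{lem:common}, both values lie in the interval of length $4\beta+2\gamma$ whose right end is $f_G(\X^{\Psi(G)})$. The second claim is trivial if $w(V)=0$. Otherwise apply Lemma~\ref{lem:sc} with $\rho=\gamma/w(V)$ and $\X'=\X^{\Psi(G)}$, and use $w_u\ge1$ on $V_+$.
\end{proof}

\section{Clustering above the Kesten--Stigum threshold}\label{sec:main}

In this section we show that the censored graph hides the communities, and we prove Theorem~\ref{thm:main}.

\subsection{The interval}

For $j\in\{2,3\}$ define
\[\kappa_j(d):=10^{-7}\,(1-d^{-1/2})^2\,\frac{e^{-jd}}d,\qquad\kappa(d):=\kappa_2(d).\]
The second moment calculation is governed by the quantity
\begin{equation}\label{eq:alpha}
\alpha:=\frac{(1-q)\lambda^2}{1-q\lambda^2}-(1-q)\,\lambda^4\,(1-\theta^{j-1})^2\,\frac{e^{-jd-j^2}}{2^{j+1}d}.
\end{equation}
The first term equals $1$ exactly at the KS threshold. The second term is the gain from censoring.

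We claim that $\alpha<1$ whenever $\lambda^2\le1+\kappa_j(d)$. The first term equals $1+(\lambda^2-1)/(1-q\lambda^2)$, and $q\lambda^2=\theta^2/2\le1/2$. This settles the case $\lambda^2<1$. In the remaining case the first term is at most $1+2\kappa_j(d)$. Also $1-q\ge1/2$ and
\[1-\theta^{j-1}\ge1-|\theta|\ge1-d^{-1/2}-\kappa_j(d)\ge\tfrac12(1-d^{-1/2}).\]
So the subtracted term is at least $\frac{e^{-9}}{128}\cdot10^7\kappa_j(d)>9\kappa_j(d)$, and the claim follows.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Reduction to the censored graph}

\begin{lemma}[Indistinguishability]\label{lem:hide}
Let $d>1$, $j\in\{2,3\}$ and $\theta\in(-1,1)$ satisfy $d\theta^2\le1+\kappa_j(d)$.
\begin{enumerate}
\item The statistic $\Psi(G)$ is contiguous.
\item If $\Y\in[-1,1]^{n\times n}$ is any function of $\Psi(G)$, then $\bsig^\top\Y\bsig/n^2\to0$ in probability under $\PP$.
\end{enumerate}
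\end{lemma}

Theorem~\ref{thm:main} follows from this lemma with $j=2$. For part 1, let $A_n$ be the set of classes that contain a graph with value in $I_n$. Then $\QQ(\Psi\notin A_n)\to0$, and so $\PP(\Psi\notin A_n)\to0$. When $\Psi(G)\in A_n$, Lemma~\ref{lem:stability} gives $\dist(\val(G),I_n)\le4\beta+2\gamma$.

For part 2 we may assume $|\varphi|\le1$. With high probability $w(V)=O(n)$, so the bound in Lemma~\ref{lem:stability} is $o(n^2)$. Since $\varphi$ is uniformly continuous,
\[\frac1{n^2}\sum_{u,v\in V_+}\big|\varphi(X_{uv})-\varphi(X^{\Psi(G)}_{uv})\big|\to0\quad\text{in probability}.\]
The set $V_+$ is determined by $\Psi(G)$. Hence Lemma~\ref{lem:hide} applies to $Y_{uv}=\one[u,v\in V_+]\,\varphi(X_{uv}^{\Psi(G)})$, which completes the deduction.

\paragraph{Second moment of the censored likelihood}
To prove Lemma~\ref{lem:hide}, we condition on the subcritical graph $F:=G[W]$. Fix a rule that chooses a spanning tree in each component of $F$, and let $F^\circ$ be the resulting forest. For a component $C$ put
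\[s_C=\sum_{x,y\in C}\theta^{2\dist_{F^\circ}(x,y)}.\]
Let $N$ be the number of components of $F$ that are paths on $j$ vertices. Given $K,\zeta>0$, call $F$ \emph{typical} if
\begin{equation}\label{eq:typical}
|E(F)\setminus E(F^\circ)|\le K,\qquad
\sum_Cs_C\le\Big(\frac q{1-q\lambda^2}+\zeta\Big)n,\qquad
N\ge\Big(\frac{e^{-jqd}}{2^{j+1}d}-\zeta\Big)n .
\end{equation}
Let $\cG$ be the event that $F$ is typical, $|\sum_{u\in U}\sigma_u|\le K\sqrt n$ and $|\sum_{x\in W}\sigma_x|\le K\sqrt n$. The next lemma is routine and is proved in Appendix~\ref{app:typical}.

\begin{lemma}\label{lem:typical}
For every $\zeta>0$, $\lim_{K\to\infty}\liminf_{n\to\infty}\PP(\cG)=1$.
\end{lemma}

From now on $n$ is large. Implicit constants may depend on $d,\theta,K,\zeta$, but not on $F$ or the labels. Let $\mu_F$ be the law of a labeling that is uniform on $U$ and, independently, has the broadcast measure with parameter $\theta$ on $F^\circ$. Define
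\[\Lambda_{\bsig}:=\one\Big[\Big|\sum_{u\in U}\sigma_u\Big|\le K\sqrt n\Big]\cdot
\E_\QQ\Big[\prod_{u<v,\ \{u,v\}\not\subseteq W}(1+\theta\sigma_u\sigma_v\chi_{uv})\ \Big|\ \Psi\Big]\ \ge0 .\]

\begin{lemma}[Change of measure]\label{lem:change}
For every function $h(\Psi,\bsig)\ge0$,
\[\E_\PP[\one_\cG\,h]\le O(1)\cdot\E_\QQ\Big[\one[F\text{ typical}]\ \E_{\bsig\sim\mu_F}\big[h(\Psi,\bsig)\Lambda_{\bsig}\big]\Big].\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:LR} and consider the pairs inside $W$. The factors for the edges of $F^\circ$ turn the uniform law of $\bsig$ into $\mu_F$. On $\cG$, the other edges of $F$ contribute at most $2^K$. The non-edges contribute at most $\exp(-\theta p'Z)$, where
\[Z=\frac12\Big(\Big(\sum_{x\in W}\sigma_x\Big)^2-|W|\Big)-\sum_{xy\in E(F)}\sigma_x\sigma_y .\]
On $\cG$ we have $|Z|=O(n)$, so this factor is $O(1)$. All remaining factors are nonnegative, so we may now drop the condition on $\sum_{x\in W}\sigma_x$. Finally, take the conditional expectation given $\Psi$, which determines $F$.
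\end{proof}

For two labelings $\bsig,\btau$, write
\[\Gamma(\bsig,\btau)=\E_\QQ[\Lambda_{\bsig}\Lambda_{\btau}\mid F],\qquad\eta_u=\sigma_u\tau_u,\qquad R=\sum_{u\in U}\eta_u .\]

\begin{lemma}[Second moment]\label{lem:second}
Under the assumptions of Lemma~\ref{lem:hide}, there are $\zeta>0$ and $\alpha_0\in(0,1)$ such that the following holds for every $K$ and every typical $F$.
\begin{enumerate}
\item For all $\bsig,\btau$, we have $\Gamma(\bsig,\btau)\le\exp\big(O(|R|+\sqrt n)\big)$.
\item For independent $\bsig,\btau\sim\mu_F$, we have $\E[\Gamma\mid\bsig_U,\btau_U]\le O(1)\cdot\exp\big(\alpha_0R^2/2|U|\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\sum_U\sigma_u$ and $\sum_U\tau_u$ are at most $K\sqrt n$ in absolute value, since otherwise $\Gamma=0$. Put $t=\theta^2p'R$. Then $|t|\le\lambda^2/(1-p)$, so $t^2\le2$.

\emph{Factorization.} Under $\QQ$ and given $F$, the edges inside $U$ and the edge sets between $U$ and the different components $C$ of $F$ are independent. Censoring acts on each of the latter sets separately. Let
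\[\ell^C_{\bsig}=\prod_{z\in C,\,u\in U}(1+\theta\sigma_z\sigma_u\chi_{zu}),\qquad
A_C=\E_\QQ\Big[\E_\QQ[\ell^C_{\bsig}\mid\Psi]\ \E_\QQ[\ell^C_{\btau}\mid\Psi]\ \Big|\ F\Big]\ge0 .\]
Applying \eqref{eq:pair} to the pairs inside $U$ gives
\begin{equation}\label{eq:factor}
\Gamma\le\exp(\theta^2p'R^2/2)\prod_CA_C .
\end{equation}
Applying it to the pairs between $C$ and $U$ gives
\begin{equation}\label{eq:AC}
A_C=\E_\QQ[\ell^C_{\bsig}\ell^C_{\btau}\mid F]-B_C\le\exp\Big(t\sum_{z\in C}\eta_z\Big)-B_C,
\end{equation}
where $B_C=\E_\QQ[\Cov_\QQ(\ell^C_{\bsig},\ell^C_{\btau}\mid\Psi)\mid F]$.

The conditional covariance vanishes unless $C$ is a link. So $B_C=0$ if $C$ is not a path on $j$ vertices. If it is such a path, then
\begin{equation}\label{eq:BC}
B_C=2p^2(1-p)^{j|U|-2}\sum_{u,v\in U,\ u\ne v}\Cov_{a,b}\big(\ell^C_{\bsig},\ell^C_{\btau}\big).
\end{equation}
Here the edges from $C$ to $U$ are $ua$ and $vb$, and the covariance is over independent uniform ends $a,b$ of $C$. Each unordered pair of terminals has probability $4p^2(1-p)^{j|U|-2}$ and appears twice in the sum.

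In such a configuration, the logarithm of the product of the non-edge factors of $\ell^C_{\bsig}$ is $-\theta p'S\sum_{z\in C}\sigma_z+O(1/n)$, where $S=\sum_U\sigma_u$. As $p'S=O(n^{-1/2})$, we get
\begin{equation}\label{eq:ell}
\ell^C_{\bsig}=(1+\theta\sigma_a\sigma_u)(1+\theta\sigma_b\sigma_v)\Big(1-\theta p'S\sum_{z\in C}\sigma_z\Big)+O(1/n),
\end{equation}
and likewise for $\btau$.

\emph{Proof of part 1.} Up to an error $O(n^{-1/2})$ we may drop the third factor in \eqref{eq:ell}. The covariance in \eqref{eq:BC} is then a linear combination of products of a nonconstant multilinear monomial in $\sigma_u,\sigma_v$ with one in $\tau_u,\tau_v$. The coefficients are bounded and do not depend on $u,v$. Each product has the form $g_ug'_v$, where $\bm g,\bm g'\in\{\one,\bsig,\btau,\bm\eta\}$ are not both $\one$. Its sum over $u\ne v$ is therefore $O(n(|R|+\sqrt n))$. Thus $|B_C|=O(|R|/n+n^{-1/2})$. By \eqref{eq:AC}, every component satisfies
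\[A_C\le\exp\big(|C|\cdot O(|R|/n+n^{-1/2})\big).\]
Part 1 now follows from \eqref{eq:factor}.

\emph{Proof of part 2.} The factor $A_C$ depends on the labels in $W$ only through $\bsig_C$ and $\btau_C$. These are independent across components, so we can average each factor separately. Write $\E_C$ for the average over $\bsig_C,\btau_C$. The vector $\bm\eta_C$ has the broadcast measure with parameter $\theta^2$. By Lemma~\ref{lem:newman},
\begin{equation}\label{eq:subg}
\E_C\exp\Big(t\sum_{z\in C}\eta_z\Big)\le\exp(t^2s_C/2).
\end{equation}

Now let $C$ be a path on $j$ vertices. For either end $a$ we have $\E_C[\sigma_a\sum_{z\in C}\sigma_z]=\sum_{i=0}^{j-1}\theta^i$. Odd moments vanish, so averaging \eqref{eq:ell} gives
\[\E_C\,\ell^C_{\bsig}=1-\theta^2p'S(\sigma_u+\sigma_v)\sum_{i=0}^{j-1}\theta^i+\theta^{2+\dist(a,b)}\sigma_u\sigma_v+O(1/n).\]
The first two terms do not depend on the state. The variable $\theta^{\dist(a,b)}$ is uniform on $\{1,\theta^{j-1}\}$ and has variance $(1-\theta^{j-1})^2/4$. Covariance is bilinear and $\bsig_C,\btau_C$ are independent, so
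\[\E_C\,\Cov_{a,b}\big(\ell^C_{\bsig},\ell^C_{\btau}\big)=\tfrac14\theta^4(1-\theta^{j-1})^2\eta_u\eta_v+O(1/n).\]
Substitute this into \eqref{eq:BC} and use $\sum_{u\ne v}\eta_u\eta_v=R^2-|U|$. We obtain
\[\E_CB_C=\frac{c\,t^2}2+O(1/n),\qquad c:=(1-\theta^{j-1})^2e^{-j(1-q)d}.\]
For such a component $0\le t^2s_C/2\le j^2$. Together with \eqref{eq:AC}, \eqref{eq:subg} and $1+y\le e^y$, this yields
\[\E_CA_C\le e^{t^2s_C/2}-\frac{c\,t^2}2+O(1/n)\le\exp\Big(\frac{t^2}2\big(s_C-ce^{-j^2}\big)+O(1/n)\Big).\]
For every other component, $\E_CA_C\le\exp(t^2s_C/2)$. Hence \eqref{eq:factor} gives
\[\E[\Gamma\mid\bsig_U,\btau_U]\le O(1)\cdot\exp\Big(\frac{\theta^2p'R^2}2+\frac{t^2}2\Big(\sum_Cs_C-Nce^{-j^2}\Big)\Big).\]
We have $t=(1+o(1))\lambda^2R/n$ and $|U|=(1-q+o(1))n$. By \eqref{eq:typical}, the exponent is at most $R^2/2|U|$ times
\[(1-q)\Big[\lambda^2+\lambda^4\Big(\frac q{1-q\lambda^2}+\zeta\Big)-\lambda^4ce^{-j^2}\Big(\frac{e^{-jqd}}{2^{j+1}d}-\zeta\Big)\Big]+o(1).\]
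At $\zeta=0$ this is $\alpha+o(1)$, with $\alpha<1$ as in \eqref{eq:alpha}. Choose $\alpha_0\in(\max\{\alpha,0\},1)$ and then $\zeta$ small enough. Neither choice depends on $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Take $\zeta,\alpha_0$ from Lemma~\ref{lem:second} and fix $K$. Expectations of $\Gamma$ below are over independent $\bsig,\btau\sim\mu_F$, and suprema are over typical $F$. The variable $R$ is a sum of $|U|$ independent uniform signs. So Lemmas~\ref{lem:second} and~\ref{lem:chi} give $\sup_F\E\Gamma=O(1)$.

For a set $A_n$ of classes, Lemma~\ref{lem:change} and the Cauchy--Schwarz inequality give
\[\PP(\cG\cap\{\Psi\in A_n\})\le O(1)\cdot\QQ(\Psi\in A_n)^{1/2}\,\big(\sup_F\E\Gamma\big)^{1/2}.\]
Part 1 follows by letting $n\to\infty$ and then $K\to\infty$, using Lemma~\ref{lem:typical}.

For part 2, apply Lemma~\ref{lem:change} to
\[h=(\bsig^\top\Y\bsig)^2/n^4=\iprod{\Y\otimes\Y,\bsig^{\otimes4}}/n^4 .\]
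We have $\normf{\Y\otimes\Y}\le n^2$ and
\[\E_\QQ\Big[\normf{\E_{\bsig\sim\mu_F}[\Lambda_{\bsig}\bsig^{\otimes4}]}^2\ \Big|\ F\Big]=\E\big[\iprod{\bsig,\btau}^4\,\Gamma\big].\]
So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:overlap}
\E_\PP[\one_\cG\,h]\le O(1)\cdot\sup_F\Big(\E\big[(\iprod{\bsig,\btau}/n)^4\,\Gamma\big]\Big)^{1/2}.
\end{equation}
Write $\iprod{\bsig,\btau}=R+R'$, where $R'=\sum_{x\in W}\eta_x$. Fix $\epsilon>0$, let $\epsilon'\in(0,\epsilon)$ be a small constant, and split the expectation into three events.

First, the event $|R|>\epsilon'n$ contributes $o(1)$. Indeed, its probability tends to zero, and by Lemma~\ref{lem:chi} the bound in part 2 of Lemma~\ref{lem:second} is bounded in $L^r$ for $1<r<1/\alpha_0$.

Second, consider the event that $|R|\le\epsilon'n$ and $|R'|>\epsilon n$. We have $\E[R'^2]=\sum_Cs_C=O(n)$, so by Lemma~\ref{lem:newman} this event has probability at most $2\exp(-\Omega(\epsilon^2n))$. On it, part 1 of Lemma~\ref{lem:second} gives $\Gamma\le\exp(O(\epsilon'n+\sqrt n))$. Its contribution is $o(1)$ if $\epsilon'$ is small enough.

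Third, the remaining event contributes at most $(2\epsilon)^4\E\Gamma=O(\epsilon^4)$.

Since $\epsilon$ is arbitrary, the right side of \eqref{eq:overlap} tends to zero. Markov's inequality and Lemma~\ref{lem:typical}, with $K\to\infty$, finish the proof.
\end{proof}

\section{Exact minimum bisection and maximum cut}\label{sec:exact}

In this section we make Theorem~\ref{thm:informal} precise. First let $n$ be even and $j=2$. A \emph{bisection} is a vector $\x\in\{\pm1\}^n$ with zero sum. The \emph{width} $\bw(G)$ is the least number of edges cut by a bisection. The map $\pi$ of Lemma~\ref{lem:common} does not preserve exact balance, so here we treat links in pairs. Say that $\x$ \emph{splits} a link if the two vertices of the link have different signs.

\begin{lemma}\label{lem:unsplit}
Every bisection can be changed, only on vertices of links, into a bisection that splits at most one link and cuts no more edges.
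\end{lemma}
\begin{proof}
Suppose two links are split. Then at least two of the six edges at these links are cut. Consider the two ways of making one link all $+1$ and the other all $-1$. Both preserve balance, and neither cuts an edge inside a link. Each of the four edges to the terminals is cut in exactly one of the two ways. So one way cuts at most two of the six edges. Repeat this step.
\end{proof}

We can now state and prove the result for the maximum likelihood estimator.

\begin{theorem}\label{thm:bisection}
Let $d>1$ and $\theta\in[0,1)$ satisfy $d\theta^2\le1+\kappa_2(d)$. There is a rule that assigns to every graph a minimum bisection $\x^*(G)$ such that:
\begin{enumerate}
\item the statistic $(\bw(G),\x^*(G))$ is contiguous;
\item under $\PP$, both $\frac1n\sum_{u\in V}x^*_u\sigma_u$ and $\frac1n\sum_{u\in U}x^*_u\sigma_u$ tend to zero in probability;
\item $\x^*(G)$ agrees on $U$ with the lexicographically first minimum bisection of $G$.
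\end{enumerate}
\end{theorem}
\begin{proof}
We build a list of candidates from $\Psi(G)$ alone. Order pairs (cut size, bisection) first by cut size and then lexicographically. Among the bisections that split no link, take the least pair. Next, for each link $C$ and each of its four states, take the least pair among the bisections that split $C$ and no other link, computing the cut size as if $C$ had that state. Skip any empty family. The state of an unsplit link does not affect the cut size, so the candidates depend only on $\Psi(G)$. Sort them, breaking ties by a fixed rule.

Call a candidate \emph{valid} if it splits no link, or if the state it assumes is the true state of its link. By Lemma~\ref{lem:unsplit}, there is a valid candidate and the first one is a minimum bisection. Let $\x^*(G)$ be this bisection and let $r(G)$ be its position in the list. It is lexicographically first among the minimum bisections that split at most one link.

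For part 3, apply Lemma~\ref{lem:unsplit} to the lexicographically first minimum bisection $\x$, and call the result $\x'$. Then $\x\le\x^*\le\x'$ lexicographically. Since $\x$ and $\x'$ agree on the initial segment $U$, so does $\x^*$.

We next bound $r(G)$. Under $\PP$ and given $(\Psi,\bsig)$, the states are independent. The probabilities of two states of a link differ by a factor of at most $(1+o(1))(\frac{1+\theta}{1-\theta})^2$. So each state has probability at least some constant $c_0>0$. The first $4k$ candidates either include the one that splits no link, or involve at least $k$ different links. Therefore
\begin{equation}\label{eq:rank}
\PP(r(G)>4k)\le(1-c_0)^k .
\end{equation}

For fixed $r$, the $r$-th candidate $\x^{(r)}$ is a function of $\Psi$ (take it to be zero if the list is shorter). Apply part 2 of Lemma~\ref{lem:hide} to $\x^{(r)}\x^{(r)\top}$ and to its restriction to $U\times U$. A union bound over $r\le4k$ and \eqref{eq:rank} give part 2.

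For part 1, suppose $\QQ((\bw,\x^*)\in A_n)\to0$ and fix $r$. Let $A_{n,r}$ be the set of classes containing a graph with $r(G)=r$ and $(\bw,\x^*)\in A_n$. Within a class, $r(G)$ determines $(\bw,\x^*)$, and the event $r(G)=r$ depends on the states of at most $r$ links. The states are uniform under $\QQ$, so
\[\QQ(\Psi\in A_{n,r})\le4^r\,\QQ\big((\bw,\x^*)\in A_n\big)\to0 .\]
By Lemma~\ref{lem:hide}, $\PP(\Psi\in A_{n,r})\to0$. Summing over $r\le4k$ and using \eqref{eq:rank} proves part 1.
\end{proof}

One edge changes the width by at most one, so the Efron--Stein inequality bounds its variance under $\QQ$ by $dn/2$. By Theorem~\ref{thm:bisection}, the width of the SBM is therefore $\E_\QQ\bw(G)+O(\sqrt n)$ in probability throughout our interval.

For $\theta<0$ the natural objective is to cut many edges. Call a metric relaxation \emph{signed} if it is closed under $(X_{uv})\mapsto(\epsilon_u\epsilon_vX_{uv})$ for all $\bm\epsilon\in\{\pm1\}^n$. The cut polytope and its sum-of-squares relaxations of degree at least four are signed.

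\begin{theorem}\label{thm:maxcut}
Let $d>1$ and $\theta\in(-1,0]$ satisfy $d\theta^2\le1+\kappa_3(d)$. For every sequence of signed metric relaxations, the statistic $\max_{\X\in\cK}\frac12\sum_{uv\in E}(1-X_{uv})$ is contiguous. Moreover, there is a rule that selects a maximum cut $\x(G)$ with $\iprod{\x(G),\bsig}/n\to0$ in probability under $\PP$.
\end{theorem}
\begin{proof}
Take $j=3$. Since $\Psi$ determines $|E|$, we may instead minimize $g_G(\X)=\sum_{uv\in E}(1+X_{uv})$. Define $g_\Psi$ from $g_G$ by replacing, for each link with terminals $u,v$, the terms of the four edges at the link by the single term $1-X_{uv}$. This function depends only on $\Psi$.

In every state, a link joins its terminals by a path of even length. Change the sign of every second vertex of this path, leaving the terminals unchanged, and apply the triangle inequality. This shows that the path costs at least $1-X_{uv}$. All edge costs are nonnegative, so $g_G\ge g_\Psi$ on $\cK$.

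Conversely, take any $\X\in\cK$. For each link, map its three vertices to its terminal $u$, and then change the signs of its two ends. The resulting matrix $\X'$ lies in $\cK$ and depends only on $\X$ and $\Psi$. In every state, the edge to $v$ costs $1-X_{uv}$ and the other three edges cost zero. So $g_G(\X')=g_\Psi(\X)$.

Hence all graphs in a class have the same optimal value and a common optimizer. For the cut polytope, starting from a minimizer of $g_\Psi$ that is a cut gives a common maximum cut. Both claims now follow from Lemma~\ref{lem:hide}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Abbe(2018)]{Abb18} E.~Abbe. Community detection and stochastic block models. \emph{Foundations and Trends in Communications and Information Theory}, 14, 2018.

\bibitem[Banks et~al.(2021)]{BMR21} J.~Banks, S.~Mohanty, and P.~Raghavendra. Local statistics, semidefinite programming, and community detection. In \emph{SODA}, 2021.

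\bibitem[Banks et~al.(2016)]{BMNN16} J.~Banks, C.~Moore, J.~Neeman, and P.~Netrapalli. Information-theoretic thresholds for community detection in sparse networks. In \emph{COLT}, 2016.

\bibitem[Bickel and Chen(2009)]{BC09} P.~Bickel and A.~Chen. A nonparametric view of network models and Newman--Girvan and other modularities. \emph{PNAS}, 106, 2009.

\bibitem[Chen et~al.(2023)]{CCD23} H.~Chen, V.~Cohen-Addad, T.~d'Orsi, A.~Epasto, J.~Imola, D.~Steurer, and S.~Tiegel. Private estimation algorithms for stochastic block models and mixture models. In \emph{NeurIPS}, 2023.

\bibitem[Coja-Oghlan et~al.(2017)]{CCKS17} A.~Coja-Oghlan, O.~Cooley, M.~Kang, and K.~Skubch. The minimum bisection in the planted bisection model. \emph{Theory of Computing}, 13(8), 2017.

\bibitem[Decelle et~al.(2011)]{DKMZ11} A.~Decelle, F.~Krzakala, C.~Moore, and L.~Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Physical Review E}, 84, 2011.

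\bibitem[Dembo et~al.(2017)]{DMS17} A.~Dembo, A.~Montanari, and S.~Sen. Extremal cuts of sparse random graphs. \emph{Annals of Probability}, 45, 2017.

\bibitem[Ding et~al.(2021)]{DDNS21} J.~Ding, T.~d'Orsi, R.~Nasser, and D.~Steurer. Robust recovery for stochastic block models. In \emph{FOCS}, 2021.

\bibitem[Fan and Montanari(2017)]{FM17} Z.~Fan and A.~Montanari. How well do local algorithms solve semidefinite programs? In \emph{STOC}, 2017.

\bibitem[Gu\'edon and Vershynin(2016)]{GV16} O.~Gu\'edon and R.~Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probability Theory and Related Fields}, 165, 2016.

\bibitem[He et~al.(2024)]{HFP24} W.~He, H.~Fichtenberger, and P.~Peng. A differentially private clustering algorithm for well-clustered graphs. In \emph{ICLR}, 2024.

\bibitem[Javanmard et~al.(2016)]{JMR16} A.~Javanmard, A.~Montanari, and F.~Ricci-Tersenghi. Phase transitions in semidefinite relaxations. \emph{PNAS}, 113, 2016.

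\bibitem[Massouli\'e(2014)]{Mas14} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. In \emph{STOC}, 2014.

\bibitem[Moitra et~al.(2016)]{MPW16} A.~Moitra, W.~Perry, and A.~S. Wein. How robust are reconstruction thresholds for community detection? In \emph{STOC}, 2016.

\bibitem[Montanari and Sen(2016)]{MS16} A.~Montanari and S.~Sen. Semidefinite programs on sparse random graphs and their application to community detection. In \emph{STOC}, 2016.

\bibitem[Mossel et~al.(2015)]{MNS15} E.~Mossel, J.~Neeman, and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probability Theory and Related Fields}, 162, 2015.

\bibitem[Mossel et~al.(2018)]{MNS18} E.~Mossel, J.~Neeman, and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 38, 2018.

\bibitem[Newman(1975)]{New75} C.~M. Newman. Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Communications in Mathematical Physics}, 41, 1975.

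\bibitem[Newman and Girvan(2004)]{NG04} M.~E.~J. Newman and M.~Girvan. Finding and evaluating community structure in networks. \emph{Physical Review E}, 69, 2004.

\bibitem[Reichardt and Leone(2008)]{RL08} J.~Reichardt and M.~Leone. (Un)detectable cluster structure in sparse networks. \emph{Physical Review Letters}, 101, 2008.

\bibitem[Zhang and Moore(2014)]{ZM14} P.~Zhang and C.~Moore. Scalable detection of statistically significant communities and hierarchies, using message passing for modularity. \emph{PNAS}, 111, 2014.

\end{thebibliography}

\appendix

\section{Deferred proofs}\label{app:typical}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
By Chebyshev's inequality, each of the two conditions on the labels fails with probability at most $K^{-2}$.

Averaging over the labels, a given cycle of length $\ell$ is present with probability $p^\ell(1+\theta^\ell)\le2p^\ell$. Since $|W|p\le qd=1/2$, the expected number of cycles in $F$ is at most $\sum_{\ell\ge3}2\cdot2^{-\ell}<1$. Each edge of $F$ outside $F^\circ$ closes a different cycle. So the first condition in \eqref{eq:typical} fails with probability at most $1/K$.

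Let $N_\ell$ be the number of directed paths of length $\ell$ in $F$, with $N_0=|W|$. Then $\sum_Cs_C\le\sum_{\ell\ge0}\theta^{2\ell}N_\ell$. A given path of length $\ell$ is present with probability exactly $p^\ell$. Hence $\E N_\ell\le qn2^{-\ell}$ for all $\ell$, and $\E N_\ell/n\to q2^{-\ell}$ for fixed $\ell$. Vertex-disjoint paths appear independently. The union of two intersecting paths is connected, so the expected number of intersecting pairs is $O_\ell(n)$. Thus $N_\ell$ has variance $O_\ell(n)$, and $N_\ell/n\to q2^{-\ell}$ in probability. Bounding the tail of the series by Markov's inequality gives
\[\frac1n\sum_{\ell\ge0}\theta^{2\ell}N_\ell\to\frac q{1-\theta^2/2}=\frac q{1-q\lambda^2}\quad\text{in probability}.\]

Finally, there are $(1+o(1))(qn)^j/2$ possible paths on $j$ vertices in $W$. Given the labels on such a path, each other vertex of $W$ independently has no neighbor on it with probability $1-jp+O(p^2)$. So the path is a component of $F$ with probability $(1+o(1))p^{j-1}e^{-jqd}$. This gives
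\[\frac{\E N}n\to\frac{q^jd^{j-1}e^{-jqd}}2=\frac{e^{-jqd}}{2^{j+1}d}.\]
Distinct components are disjoint, and the same calculation for two disjoint paths gives $\E[N(N-1)]=(1+o(1))(\E N)^2$. Chebyshev's inequality gives the last condition in \eqref{eq:typical}.
\end{proof}

\begin{lemma}
For every even $k\ge4$, the matrices $X_{uv}=\tilde\E[x_ux_v]$, where $\tilde\E$ ranges over the degree-$k$ pseudo-expectations on $\{\pm1\}^n$, form a signed metric relaxation.
\end{lemma}
\begin{proof}
The pseudo-expectations form a compact convex set, and each $\X$ is positive semidefinite with unit diagonal. The substitution $x_u\mapsto\epsilon_ux_{\pi(u)}$ preserves the relations $x_u^2=1$, maps squares to squares, and does not raise degrees. So it maps pseudo-expectations to pseudo-expectations, which gives both closure properties. For the triangle inequality, the quadratic polynomial $g=1-x_ux_v-x_vx_z+x_ux_z$ takes only the values $0$ and $4$ on the cube. Hence $g=g^2/4$ modulo the relations, and $1-X_{uv}-X_{vz}+X_{uz}=\tilde\E[g^2]/4\ge0$.
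\end{proof}

\end{document}
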